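\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\mfd}{\mathcal M}
\newcommand{\Gp}{\mathfrak G}
\newcommand{\LL}{\Delta_\ell}
\newcommand{\NN}{\mathscr N}
\newcommand{\GG}{\mathscr G}
\newcommand{\ve}{\varepsilon}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ein}{Ein}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Unstable manifolds without a spectral gap]
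{Unstable manifolds without a spectral gap and the index of B\"ohm's Ricci-flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entire local unstable set of a nondegenerate asymptotically conical Ricci-flat metric is a real analytic Hilbert manifold, even if the unstable eigenvalues accumulate at zero. We also find all unstable directions of B\"ohm's metrics on $\R^{p+1}\times\mc S^q$, for all $p,q\geq2$ and with no symmetry assumption. The index is infinite if $p+q\leq8$, one if $(p,q)=(2,7)$, and zero otherwise.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns Ricci flow near a noncompact Ricci-flat manifold. When such a manifold is asymptotically flat, Angenent and Knopf~\cite{AK} attach a finite-dimensional family of exponentially convergent ancient solutions to the eigenvalues of the Lichnerowicz Laplacian above any $\delta>0$. They also show that B\"ohm's metrics~\cite{B99} on $\R^{p+1}\times\mc S^q$ have infinitely many symmetric unstable eigentensors if $p+q\leq8$. One then wants to know whether these families lie in a single manifold, whether there are other ancient solutions, whether any instability breaks the symmetry, and what happens if $p+q\geq9$. We address all four questions.

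\subsection{Main results}

Let $(\mfd^m,g)$ be complete and Ricci-flat, with bounded curvature and positive injectivity radius (\emph{bounded geometry}). The Ricci--DeTurck flow of $g+h$ with background $g$ has the form
\begin{equation}\label{RDT}
\partial_th=\LL h+\NN(h),\qquad \LL h=\Delta h+2\Rm(h),
\end{equation}
with $\NN$ vanishing to second order. Fix an integer $k>m/2+2$. Solutions are taken in $C(H^k)\cap L^2_{\rm loc}(H^{k+1})$, and \emph{ancient} solutions are defined for $t\leq0$. The operator $\LL$ is self-adjoint in $L^2$ and bounded above. Let $\pi^u,\pi^s$ be its spectral projections for $(0,\infty)$ and $(-\infty,0)$, and put $E^u=\pi^uH^k$, $E^s=\pi^sH^k$.

Our first result needs neither asymptotic flatness nor isolated eigenvalues. With $\lp t\rp=1+|t|$, let $\mc X_\sigma$ be the Banach space of continuous paths $h:(-\infty,0]\to H^k$ for which
\[
\|h\|_{\mc X_\sigma}=\sup_{t\leq0}\lp t\rp^\sigma\big(\|h(t)\|_{H^k}+\|h\|_{L^2(t-1,t;H^{k+1})}\big)<\infty .
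\]

\begin{main}\label{MT1}
Let $(\mfd,g)$ be Ricci-flat with bounded geometry, and let $\sigma\geq1$. There is a real analytic diffeomorphism between two neighborhoods of $0$ in $\mc X_\sigma$, tangent to the identity at $0$, that maps the paths $e^{t\LL}v$, $v\in E^u$, in the first neighborhood onto the ancient solutions of \eqref{RDT} in the second.

Every ancient solution with $\|h(t)\|_{H^k}=o(|t|^{-\sigma})$ has a time translate in this family. This includes all the solutions constructed in \cite{AK}, for all $\delta>0$.
\end{main}

The admissible $v$ include those with spectrum in any $(\delta,\infty)$, so they span a dense subspace of $E^u$. On conical manifolds we can dispense with rates altogether.

\begin{definition}
We call $(\mfd^m,g)$, $m\geq3$, \emph{asymptotically conical} if the complement of a compact set is identified with the end of a cone $g_C=dr^2+r^2g_\Sigma$ over a closed manifold so that $|\nabla^j(g-g_C)|=O(r^{-j-\delta})$ for some $\delta>0$ and all $j$. It is \emph{nondegenerate} if $\LL h=0$ has no nonzero solution with $|h|=O(r^{-\gamma})$ for some $\gamma>(m-2)/2$.
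\end{definition}

Given $\ve>0$, let $W^u$ be the set of values $h(0)$ of \emph{all} ancient solutions with $\sup_t\|h(t)\|_{H^k}<\ve$. Define $W^s$ likewise, using solutions on $[0,\infty)$.

\begin{main}\label{MT2}
Let $(\mfd,g)$ be Ricci-flat, asymptotically conical and nondegenerate, and let $\ve$ be small.
\begin{enumerate}[\upshape(a)]
\item $W^u$ is the graph of a real analytic map, vanishing to second order at $0$, from an open neighborhood of $0$ in $E^u$ to $E^s$. Each of its ancient solutions is determined by $\pi^uh(0)$ and tends to $0$ in $H^k$ as $t\to-\infty$.
\item The same holds for $W^s$, with $u,s$ exchanged and $t\to+\infty$.
\item If $\dim E^u=\infty$ and $\varrho(t)\to0$ as $t\to-\infty$, then the solutions with $\|h(t)\|_{H^k}=O(\varrho(t))$ form a meager subset of $W^u$.
\end{enumerate}
\end{main}

Thus, when the index is infinite, the union of the families in \cite{AK} is meager in the unstable manifold. Our main examples are the following.

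\begin{prop}[B\"ohm~\cite{B99}]
For all $p,q\geq2$ there is a complete Ricci-flat metric on $\R^{p+1}\times\mc S^q$ that is invariant under $\Gp=\mathrm O(p+1)\times\mathrm O(q+1)$.
\end{prop}

These metrics are asymptotically conical. We write $n=p+q$.

\begin{main}\label{MT3}
Consider $\LL$ acting on all symmetric $2$-tensors on a B\"ohm manifold.
\begin{enumerate}[\upshape(a)]
\item Every positive eigenvalue is simple, and its eigentensor is $\Gp$-invariant.
\item If $n\leq8$, the positive eigenvalues form an infinite sequence, and for some $c>0$,
\[
\lambda_j=(c+o(1))\exp\Big(-\frac{4\pi j}{\sqrt{(n-1)(9-n)}}\Big).
\]
\item If $(p,q)=(2,7)$, there is exactly one positive eigenvalue.
\item In all other cases $\LL\leq0$, that is, $g$ is linearly stable.
\item The metric is nondegenerate unless $(p,q)=(2,8)$. In that case the $L^2$ kernel of $\LL$ is one-dimensional.
\end{enumerate}
\end{main}

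\begin{main}\label{MT4}
If $n\leq8$, then $W^u$ is an infinite-dimensional real analytic Hilbert manifold. If $(p,q)=(2,7)$, it is a real analytic curve. In both cases the metrics $g+h$, $h\in W^u$, are $\Gp$-invariant and pairwise nonisometric.

If $n\geq9$ and $(p,q)\neq(2,7),(2,8)$, then $W^u=\{0\}$, and every solution of \eqref{RDT} that starts near $0$ in $H^k$ exists for all time, stays near $0$, and converges to $0$ in $H^k$.
\end{main}

Two limitations should be noted. For $(p,q)=(2,8)$ we prove linear stability, so Main Theorem~\ref{MT1} excludes nonzero ancient solutions of size $o(1/|t|)$, but we do not prove nonlinear stability. Also, $W^u$ is defined by closeness in $H^k$. We do not classify solutions that are merely uniformly close to $g$, unless they converge exponentially.
\medskip

We now describe related work. Finite-dimensional families of ancient solutions are constructed in \cite{CM} for gradient flows on closed manifolds, in \cite{CHL,Han} for minimal hypersurfaces of finite index, and in \cite{DOS} for expanding Ricci solitons. For Ricci-flat ALE spaces, see \cite{DK,KP,SW} on stability and \cite{DO} on instability. Stability of Ricci-flat \emph{cones}, where the threshold $n=9$ first appears, is studied in \cite{GHP,HHS,Kr}. Gibbons, Hartnoll and Pope \cite{GHP} consider invariant perturbations of compact and noncompact B\"ohm metrics, and Verger \cite{Ve} shows that the index diverges along B\"ohm's compact sequences.

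The special pairs have been noticed in other contexts. Nienhaus and Wink \cite{NW} report numerical evidence that $\mc S^3\times\mc S^7$ is exceptional among ten-dimensional products in carrying a reflection-symmetric Einstein metric of B\"ohm type. The pairs $(2,8)$ and $(3,6)$, for which our barriers in \S\ref{sec:zeros} are exact solutions, are among the integrable cases of Dancer and Wang~\cite{DW}.

The stable metrics in Main Theorem~\ref{MT3} have holonomy $\mathrm{SO}(n+1)$. Indeed, along $\{0\}\times\mc S^q$ the curvature operator is invertible, with eigenvalues proportional to $1$, $-\frac{q-1}{p+1}$ and $\frac{q(q-1)}{p(p+1)}$. By contrast, stability forces a holonomy reduction for four-dimensional ALF metrics with a bounded Killing field~\cite{Oz}.

\subsection{Outline of the paper}

We prove Main Theorem~\ref{MT1} in \S\ref{sec:bg}, using a spectral splitting that moves with time. In \S\ref{sec:ac} we prove Main Theorem~\ref{MT2}; there an interpolation inequality takes the place of the spectral gap. Both proofs are versions of the Lyapunov--Perron method.

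Main Theorem~\ref{MT3} occupies \S\S\ref{sec:inv}--\ref{sec:sym}. The first of these sections reduces the invariant problem to counting the zeros of one function, and the second rules out all other modes. Main Theorem~\ref{MT4} follows in \S\ref{sec:distinct}. Appendices~\ref{app:warp} and~\ref{app:second} contain computations used in \S\ref{sec:sym}.

\section{Ancient solutions on manifolds of bounded geometry}\label{sec:bg}

\subsection{The equation}
All derivatives of $\Rm$ are bounded, because $g$ is Ricci-flat. Fix $\omega\geq1$ with $\Omega=\omega-\LL\geq1$. We give $H^j$ the equivalent inner product $\lp u,v\rp_j=(\Omega^{j/2}u,\Omega^{j/2}v)_{L^2}$, for which $\LL$ is self-adjoint. We write $\|\cdot\|$ for $\|\cdot\|_0$. By \cite[Lemma 2.1]{Shi},
\begin{equation}\label{N}
\NN(h)=\nabla\big(F_1(h)*\nabla h\big)+F_0(h)*\nabla h*\nabla h+F_2(h)*\Rm,
\end{equation}
where the first term is a divergence and $F_j$ is a power series, convergent for $|h|<1$, that vanishes to order $j$. Since $H^{k-1}$ is an algebra, $\NN$ is a convergent power series with
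\begin{equation}\label{Nbasic}
\|\NN(h)\|_{k-1}\leq C\|h\|_k\|h\|_{k+1}
\end{equation}
for all real or complex $h$ with $\|h\|_k$ small. The energy identity shows that solutions of $\partial_tu=\LL u+f$ satisfy
\begin{equation}\label{smooth}
\|u(t)\|_k+\|u\|_{L^2(t-1,t;H^{k+1})}\leq C\big(\|u(t-2)\|_{k-1}+\|f\|_{L^2(t-2,t;H^{k-1})}\big).
\end{equation}

\subsection{A moving spectral splitting}
Let $\|f\|_{\mc Y}=\sup_{t\leq0}\lp t\rp^{\sigma+1}\|f\|_{L^2(t-1,t;H^{k-1})}$. Let $\Pi_s$ be the spectral projection of $\LL$ for $(1/\lp s\rp,\infty)$, and define
\[
\GG_0 f(t)=\int_{-\infty}^te^{(t-s)\LL}(1-\Pi_s)f(s)\,ds-\int_t^0e^{(t-s)\LL}\Pi_sf(s)\,ds .
\]
The operator in the first integral has norm at most $e^{(t-s)/\lp s\rp}\leq e$. The one in the second has norm at most
\[
e^{1-\lp t\rp/\lp s\rp}\leq C(\lp s\rp/\lp t\rp)^{\sigma+1}.
\]
Hence $\|\GG_0f(t)\|_{k-1}\leq C\lp t\rp^{-\sigma}\|f\|_{\mc Y}$. For each $s$ the kernel solves the homogeneous equation in $t\neq s$ and jumps by the identity at $t=s$. So $(\partial_t-\LL)\GG_0f=f$, and $\GG_0:\mc Y\to\mc X_\sigma$ is bounded by \eqref{smooth}.

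Since $2\sigma\geq\sigma+1$, the map $\NN$ is analytic from a ball in $\mc X_\sigma$ to $\mc Y$, and it vanishes to second order. By the inverse function theorem, $h\mapsto u=h-\GG_0\NN(h)$ is a local analytic diffeomorphism. Moreover, $h$ solves \eqref{RDT} exactly when $\partial_tu=\LL u$. For such a $u\in\mc X_\sigma$, the norm of $(1-\pi^u)u$ is nonincreasing and tends to zero at $-\infty$. Thus $u=e^{t\LL}v$ with $v\in E^u$. This proves the first part of Main Theorem~\ref{MT1}.

For a small solution, the energy identity and \eqref{Nbasic} give $\|h\|_{L^2(t-1,t;H^{k+1})}\leq C\sup_{[t-1,t]}\|h\|_k$. So if $\|h(t)\|_k=o(|t|^{-\sigma})$, then $h(\cdot-T)\to0$ in $\mc X_\sigma$ as $T\to\infty$. The next lemma completes the proof.

\begin{lemma}
Suppose $|\Rm|\to0$ at infinity. If a classical ancient solution satisfies $\|h(t)\|_{C^{2,\alpha}}\leq Ce^{\delta t}$ for some $\delta>0$, then $\|h(t)\|_k=O(e^{\delta t/2})$ as $t\to-\infty$.
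\end{lemma}

\begin{proof}
Let $\mc P=\partial_t-((g+h)^{-1})^{ij}\nabla_i\nabla_j$. For very negative $t$, \eqref{N} gives $\mc P|h|^2\leq C|\Rm||h|^2$. So $(\mc P-\delta/2)|h|^2\leq0$ outside a compact set $K$. Let $\rho\geq0$ be a smoothed distance function with bounded gradient and Hessian, as in \cite[\S5.3]{AK}. For small $\theta>0$ and all $\epsilon>0$, the function $C'e^{\delta t}(e^{-\theta\rho}+\epsilon e^{\theta\rho})$ is a supersolution of $\mc P-\delta/2$. If $C'$ is large, it dominates $|h|^2$ on $K$, near spatial infinity, and near $t=-\infty$. Letting $\epsilon\to0$ gives $|h|^2\leq C'e^{\delta t-\theta\rho}$. Interior estimates give the same bound for derivatives, and the volume grows polynomially.
\end{proof}

\section{Invariant manifolds of asymptotically conical metrics}\label{sec:ac}

In this section we prove Main Theorem~\ref{MT2}. Extend $r$ to a smooth function $r\geq1$ on $\mfd$, so that $|\nabla^j\Rm|\leq C_jr^{-2-j}$. Put $[h]=\|\nabla h\|_{H^{k-1}}$. The Hardy and Sobolev inequalities on $\mfd$ give
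\begin{equation}\label{Hardy}
\|h/r\|\leq C\|\nabla h\|,\qquad \|h\|_{L^\infty}\leq C[h].
\end{equation}
By scaled interior estimates, if $\LL h=0$ and $r^{\nu-1}h\in L^2$, then $|h|=O(r^{1-\nu-m/2})$. For $\nu>0$, nondegeneracy then forces $h=0$. In particular, $\pi^u+\pi^s=1$.

\subsection{Low frequencies}

\begin{lemma}\label{lem:low}
If $h\in L^2$ has spectrum in $[-\lambda,\lambda]$, where $\lambda\leq\omega$, then $\|\nabla h\|_{H^k}\leq C\lambda^{2/5}\|h\|$.
\end{lemma}

\begin{proof}
We may assume $\lambda$ is small. By Lockhart--McOwen~\cite{LM}, for all $\nu$ outside a discrete set, $\LL$ is Fredholm from the space with norm $\sum_{j\leq2}\|r^{\nu-1+j}\nabla^ju\|$ to the space with norm $\|r^{\nu+1}f\|$. Fix such a $\nu\in(0,1/5]$. We have just seen that the operator is injective, so $\|r^{\nu-1}u\|\leq C\|r^{\nu+1}\LL u\|$.

Apply this to $u=\chi(r/R)h$, where $R=\lambda^{-1/2}$ and the cutoff $\chi$ is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. On $\{R\leq r\leq2R\}$, Caccioppoli's inequality bounds the $L^2$ norm of $R^{-1}\nabla h$ by $C(\|\LL h\|+R^{-2}\|h\|)$. Therefore
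\[
\|h/r\|\leq CR^{1+\nu}\big(\|\LL h\|+R^{-2}\|h\|\big)+R^{-1}\|h\|\leq C\lambda^{(1-\nu)/2}\|h\|.
\]
The same bound holds for $\|\nabla h\|$, since $\|\nabla h\|^2\leq\lambda\|h\|^2+C\|h/r\|^2$. Finally, we have $\Delta\nabla h=\nabla\LL h+\Rm*\nabla h+\nabla\Rm*h$. Elliptic estimates and \eqref{Hardy} then give, inductively, $\|\nabla h\|_{H^{2j}}\leq C(\|\LL h\|_{H^{2j-1}}+\|\nabla h\|)$, and $\|\LL h\|_{H^{2j-1}}\leq C\lambda\|h\|$.
\end{proof}

\subsection{The nonlinear term}
Define
\[
\mc D(h)=\big\||\LL|^{1/2}h\big\|_k,\qquad \mc I(h)=\|h\|_k^{1/3}\mc D(h)^{2/3}.
\]

\begin{lemma}\label{lem:tri}
For real or complex $h,\psi\in H^{k+1}$ with $\|h\|_k$ small,
\[
|\lp\NN(h),\psi\rp_k|\leq C\mc I(h)^2\mc I(\psi)+C\|h\|_k\mc D(h)\mc D(\psi).
\]
\end{lemma}

\begin{proof}
Write $h=h_{\rm lo}+h_{\rm hi}$, with spectra in $[-\omega,\omega]$ and $(-\infty,-\omega)$. The part of $h$ on which $\lambda/2<|\LL|\leq\lambda$ has norm at most $C\lambda^{-1/3}\mc I(h)$. Since $2/5>1/3$, we can sum Lemma~\ref{lem:low} over $\lambda=2^{-j}\omega$ to get $\|\nabla h_{\rm lo}\|_{H^k}\leq C\mc I(h)$. Also $\|h_{\rm hi}\|_{k+1}\leq C\mc D(h)$, and hence $\|h_{\rm hi}\|_k\leq C\mc I(h)$. Thus
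\begin{equation}\label{GN}
[h]\leq C\min\{\|h\|_k,\mc I(h)\},\qquad \|\nabla h\|_{H^k}\leq C\big(\mc I(h)+\mc D(h)\big).
\end{equation}

Integrating the first term of \eqref{N} by parts and using \eqref{Hardy}, we find
\[
|(\NN(h),\varphi)_{L^2}|\leq C\|h\|_{L^\infty}\|\nabla h\|\|\nabla\varphi\|+C\big(\|\nabla h\|^2+\|h/r\|^2\big)\|\varphi\|_{L^\infty}\leq C[h]^2[\varphi].
\]
With $\varphi=\Omega^k\psi_{\rm lo}$, this bounds the contribution of $\psi_{\rm lo}$ by $C\mc I(h)^2\mc I(\psi)$.

Multiplication by $h$ has norm at most $C[h]$ on $H^{k-1}$ and on $H^k$, and $\|\Rm*h\|_{k-1}\leq C[h]$. So \eqref{GN} gives
\[
\|\NN(h)\|_{k-1}\leq C[h]\,\|\nabla h\|_{H^k}\leq C\|h\|_k^{1/2}\mc I(h)^{3/2}+C\|h\|_k\mc D(h)\leq C\|h\|_k\mc D(h).
\]
Pair this with $\|\psi_{\rm hi}\|_{k+1}\leq C\mc D(\psi)$.
\end{proof}

\subsection{Construction of the manifolds}
Let $J$ be $(-\infty,0]$ or $[0,\infty)$. Let $\mc X$ be the space of $h\in C(J;H^k)$ with
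\[
\|h\|_{\mc X}=\sup_J\|h\|_k+\|\mc D(h)\|_{L^2(J)}<\infty.
\]
For an interval $I\subset J$, Lemma~\ref{lem:tri} and H\"older's inequality give
\begin{equation}\label{triint}
\int_I|\lp\NN(h),\psi\rp_k|\,dt\leq C\|h\|_{\mc X}\|\mc D(h)\|_{L^2(I)}\|\psi\|_{\mc X}.
\end{equation}
For $f\in L^2(J;H^{k-1})$ with bounded support, put
\[
\GG f(t)=\int_{s<t}e^{(t-s)\LL}\pi^sf(s)\,ds-\int_{s>t}e^{(t-s)\LL}\pi^uf(s)\,ds .
\]
By the spectral theorem, $u=\GG f$ lies in $\mc X$, solves $\partial_tu=\LL u+f$, and tends to $0$ in $H^k$ as $|t|\to\infty$. Integrate the energy identity forward in time for $\pi^su$ and backward for $\pi^uu$. This gives
\[
\|u\|_{\mc X}^2\leq C\int_J|\lp f,\pi^su\rp_k|+|\lp f,\pi^uu\rp_k|\,dt .
\]
So for bounded $I$, \eqref{triint} yields $\|\GG(1_I\NN(h))\|_{\mc X}\leq C\|h\|_{\mc X}\|\mc D(h)\|_{L^2(I)}$. It follows that
\[
\mc T(h)=\lim_{T\to\infty}\GG\big(1_{\{|t|\leq T\}}\NN(h)\big)
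\]
exists in $\mc X$, tends to $0$ as $|t|\to\infty$, and satisfies $\|\mc T(h)\|_{\mc X}\leq C\|h\|_{\mc X}^2$. On a ball in the complexification of $\mc X$, the map $\mc T$ is a bounded pointwise limit of holomorphic maps, so it is holomorphic. Hence $\mathrm{id}-\mc T$ is a local analytic diffeomorphism.

\begin{proof}[Proof of Main Theorem~\ref{MT2}]
Take $J=(-\infty,0]$. For $v\in E^u$ we have $\|e^{t\LL}v\|_{\mc X}\leq2\|v\|_k$. For small $v$, put $h_v=(\mathrm{id}-\mc T)^{-1}(e^{t\LL}v)$. This is an ancient solution that depends analytically on $v$ and tends to $0$ as $t\to-\infty$. It satisfies $\pi^uh_v(0)=v$ and $\|\pi^sh_v(0)\|_k\leq C\|v\|_k^2$.

Conversely, let $h$ be any ancient solution with $\sup\|h\|_k<\ve$. Lemma~\ref{lem:tri} with $\psi=(\pi^u-\pi^s)h$ gives
\[
\frac12\frac d{dt}\big(\|\pi^uh\|_k^2-\|\pi^sh\|_k^2\big)\geq(1-C\ve)\mc D(h)^2 .
\]
Therefore $h\in\mc X$ and $\|h\|_{\mc X}\leq C\ve$. Now $h-\mc T(h)$ is a bounded ancient solution of the linear equation. Its component in $(-\infty,-\delta]$ must vanish for every $\delta>0$, so it equals $e^{t\LL}v$ with $v\in E^u$. Thus $h=h_v$. The condition $\sup\|h_v\|_k<\ve$ is open in $v$, which proves (a). The same argument on $[0,\infty)$ proves (b).

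For (c), note that the positive spectrum is discrete, because $\Rm\to0$ at infinity. So there are eigentensors $\varphi_j$ with $\|\varphi_j\|_k=1$ and eigenvalues $\lambda_j\searrow0$. Suppose that for some integer $N$, the closed set
\[
\{v:\|h_v(t)\|_k\leq N|\varrho(t)|\text{ for all }t\leq-N\}
\]
contains a closed ball with center $v$ and radius $\delta$. For small $\ve$, the map $v\mapsto h_v-e^{t\LL}v$ has Lipschitz constant at most $1/2$. Hence for $t\leq-N$,
\[
2N|\varrho(t)|\geq\|h_{v+\delta\varphi_j}(t)-h_v(t)\|_k\geq\delta(e^{\lambda_jt}-\tfrac12).
\]
Letting $j\to\infty$ and then $t\to-\infty$ gives a contradiction.
\end{proof}

\section{The invariant spectrum of $\LL$ on B\"ohm manifolds}\label{sec:inv}

Here we prove Main Theorem~\ref{MT3} for $\Gp$-invariant tensors.

\subsection{The Einstein equations as a planar system}
Write $g=dx^2+g_1+g_2$, where $g_1=a(x)^2\hat g_1$, $g_2=b(x)^2\hat g_2$, and $\hat g_1,\hat g_2$ are the unit metrics on $\mc S^p,\mc S^q$. The function $a$ is odd with $a'(0)=1$, and $b$ is even and positive. Put
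\begin{gather*}
X=\frac{a'}a,\qquad Y=\frac{b'}b,\qquad A=\frac{p-1}{a^2},\qquad B=\frac{q-1}{b^2},\\
V=a^pb^q,\qquad H=pX+qY,\qquad S=pA+qB .
\end{gather*}
The equation $\Rc=0$ reads
\begin{equation}\label{Einstein}
X'+HX=A,\qquad Y'+HY=B,\qquad -H'=pX^2+qY^2=H^2-S .
\end{equation}
Since $VX$ and $VY$ increase from $0$, we have $X,Y>0$. Also, the derivative of $b^{2q-2}(1-b'^2)$ is $2pXb^{2q-2}b'^2>0$, and similarly for $a$. Therefore
\begin{equation}\label{slopes}
0<a'<1\quad\text{and}\quad0<b'<1\qquad(x>0).
\end{equation}

Set $z=(X-Y)/H$, $w=(A-B)/S$ and $ds=H\,dx/n$; compare \cite{NW}. The five quantities
\begin{gather*}
1+qz=\frac{nX}H,\qquad 1-pz=\frac{nY}H,\qquad 1+qw=\frac{nA}S,\qquad 1-pw=\frac{nB}S,\\
n-1-pqz^2=\frac{nS}{H^2}
\end{gather*}
are positive. Since $(1/H)'=(1+pqz^2)/n\in[1/n,1)$, the variable $s$ ranges over $\R$. By \eqref{Einstein},
\begin{equation}\label{planar}
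z_s=(n-1-pqz^2)(w-z),\qquad w_s=-2z(1+qw)(1-pw),
\end{equation}
and $z,w\to1/p$ as $s\to-\infty$. The function
\[
\log\big[(n-1-pqz^2)(1+qw)^{p/n}(1-pw)^{q/n}\big]
\]
has compact superlevel sets, and its $s$-derivative is $2pqz^2$. By LaSalle's principle, $(z,w)\to0$ as $s\to\infty$. The origin is a sink with eigenvalues $-\gamma_\pm$ and eigenlines $z=\gamma_\pm w/2$, where
\[
\gamma_\pm=\tfrac12\big(n-1\pm\sqrt{(n-1)(n-9)}\big).
\]
So the convergence is exponential in $s$. It follows that $s=\log x+O(1)$, and that for some $\delta\in(0,1)$,
\begin{equation}\label{cone}
xX,\ xY=1+O(x^{-\delta}),\qquad x^2A,\ x^2B=n-1+O(x^{-\delta}).
\end{equation}
The equations give corresponding bounds for all derivatives. This recovers the known fact that $g$ is asymptotically conical.

\begin{definition}
A \emph{mode} is a smooth solution of $\LL h=\lambda h$ with $\lambda\geq0$ and $|h|=O(x^{-\gamma})$ for some $\gamma>(n-1)/2$.
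\end{definition}

For $\lambda>0$, the modes are the $L^2$ eigentensors. They decay exponentially with all derivatives, because $\Delta|h|\geq(\lambda-Cx^{-2})|h|$. For $\lambda=0$, they are the tensors excluded by nondegeneracy. The trace and divergence of a mode solve $\Delta u=\lambda u$ and vanish at infinity. By the maximum principle, every mode is therefore trace-free and divergence-free (\emph{TT}).

\subsection{Reduction to a scalar operator}
The smooth invariant tensors are $h=\eta_0dx^2+\eta_1g_1+\eta_2g_2$, where the $\eta_i$ are smooth and even and $\eta_0(0)=\eta_1(0)$. Put $d_i=\eta_0-\eta_i$. Then $\dv h=0$ means $\eta_0'=-pXd_1-qYd_2$. The components of $\LL h$ are (see \cite[\S6]{AK} or \cite[\S3]{Ve})
\begin{equation}\label{Linv}
\begin{aligned}
(\LL h)_0&=\Delta\eta_0+2pX'd_1+2qY'd_2,\\
(\LL h)_1&=\Delta\eta_1-2X'd_1-2qXY(d_1-d_2),\\
(\LL h)_2&=\Delta\eta_2-2Y'd_2-2pXY(d_2-d_1),
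\end{aligned}
\end{equation}
where $\Delta=\partial_x^2+H\partial_x$. Define the smooth even functions
\[
\phi(h)=\eta_1-\eta_2+z\eta_0,\qquad P=\frac{2n(qAY^2+pBX^2)}{H^2}.
\]
The next lemma is an analogue of the Kol--Sorkin equation \cite{KS} for the negative mode of the Schwarzschild metric.

\begin{lemma}\label{lem:scalar}
The map $\phi$ is a bijection from smooth invariant TT tensors to smooth even functions. It satisfies $\phi(\LL h)=(\Delta+P)\phi(h)$. Moreover, $(\Delta+P)z=0$.
\end{lemma}

\begin{proof}
A trace-free $h$ is determined algebraically by $\eta_0$ and $\phi$. In these terms, $\dv h=0$ becomes $(V\eta_0/H)'=\frac{pq}nVz\phi$. The only solution that is bounded at $x=0$ is
\begin{equation}\label{eta0}
\eta_0=\frac{pq}n\frac HV\int_0^xVz\phi .
\end{equation}
It is smooth and even, with $\eta_0(0)=\frac{pq}{n(p+1)}\phi(0)$. This value gives $\eta_1(0)=\eta_0(0)$, so $\phi$ is a bijection.

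Next, $z'=n(X'Y-XY')/H^2=n(AY-BX)/H^2$. Differentiating with \eqref{Einstein},
\[
\Delta z=\frac{2n}{H^3}\Big[AY(pX^2+qY^2-XH)-BX(pX^2+qY^2-YH)\Big]=-Pz .
\]
By \eqref{Linv} and $\dv h=0$,
\begin{align*}
\phi(\LL h)-\Delta\phi(h)={}&-2\big[(1-pz)X'+nXY-pXz'\big]d_1\\
&+2\big[(1+qz)Y'+nXY+qYz'\big]d_2-\eta_0\Delta z .
\end{align*}
Both brackets equal $nXY+n(qY^2X'+pX^2Y')/H^2=P/2$. So the right side is $P\phi(h)$.
\end{proof}

Suppose $\phi$ is a radial $L^2$ eigenfunction of $\Delta+P$ with eigenvalue $\lambda>0$. The integral in \eqref{eta0} then equals $V(z\phi'-z'\phi)/\lambda$, so the corresponding tensor decays exponentially. Thus the positive invariant eigenvalues of $\LL$ are exactly the positive radial eigenvalues of $\Delta+P$. They are simple, since a regular radial solution is determined by its value at $0$. By Sturm oscillation theory \cite[Ch.~14]{We}, their number is the number of zeros of the regular solution at $\lambda=0$. Hence \emph{the invariant index is the number of zeros of $z$}.

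\subsection{Counting zeros}\label{sec:zeros}

\begin{lemma}
The function $z$ has infinitely many zeros if $n\leq8$, exactly one if $(p,q)=(2,7)$, and none otherwise. A nonzero invariant mode with $\lambda=0$ exists only if $(p,q)=(2,8)$. In that case these modes form a line in $L^2$.
\end{lemma}

\begin{proof}
If $n\leq8$, the origin is a focus, so $z$ has infinitely many zeros. Let $n\geq9$, and let $(-\infty,s_0)$ be the maximal initial interval on which $w>0$. On it $z>0$ too, because $z_s>0$ when $z=0<w$. Put
\[
y=pz\in(0,1),\qquad\rho=\frac{z(1-pw)}{w(1-pz)},\qquad\chi=\frac zw=\rho-(\rho-1)y .
\]
Then \eqref{planar} gives $\rho_s=-(\rho/\chi)F(\rho,y)$, where
\[
F(\rho,y)=(\rho-1)\Big(n-1-\frac qpy^2\Big)-2\chi\Big(\chi+\frac qpy\Big).
\]
As $x\to0$ we have $Y\sim Bx/(p+1)$, so $\rho\to(p+1)/(p-1)$. Also, $F(\rho,1)$ is linear in $\rho$ with positive slope. So for any constant $\rho_*$, the difference $e=\rho-\rho_*$ is bounded near $-\infty$ and solves
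\[
e_s=-c(s)e-(\rho/\chi)F(\rho_*,y),\qquad c(-\infty)>0 .
\]
Integrate from $-\infty$. We find that $\rho\leq\rho_*$ if $F(\rho_*,\cdot)\geq0$ on $[0,1]$, and that $\rho\geq\rho_*$ if $F(\rho_*,\cdot)\leq0$ there. With $\theta=y(4-y)/3\in[0,1]$, expansion gives
\begin{align*}
F(2,y)&=(1-\theta)(n-9)+\theta\,\frac{n(p-3)}p&&\text{for all }p,\\
F(3,y)&=(q-8)(1-y)(2-y)&&\text{for }p=2 .
\end{align*}
Consequently, on $(-\infty,s_0)$,
\begin{equation}\label{barrier}
0<z\leq2w\quad\text{if }p\geq3,\qquad 0<z\leq3w\quad\text{if }p=2,\ q\geq8 .
\end{equation}
The orbit cannot reach the origin in finite time. So in these cases $s_0=\infty$ and $z$ has no zero.

Let $(p,q)=(2,7)$. Then $\rho\geq3$, so $z/w\geq3-2y$. The origin is a degenerate node, which all orbits approach tangentially to $z=2w$. Hence $s_0<\infty$. After $s_0$, the function $w$ is negative and decreases as long as $z>0$. Since $w\to0$, the function $z$ must vanish, and the orbit then enters $\{2w<z<0\}$. It cannot leave this region: $z_s<0$ where $w<z=0$, and $(2w-z)_s=z^2(7z-10)<0$ where $2w=z<0$. So $z$ has exactly one zero.

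Finally, let $h\neq0$ be an invariant mode with $\lambda=0$. Then $\phi(h)$ is a nonzero multiple of $z$. So $z$, $z_s$ and $w$ are $O(e^{-\gamma s})$ for some $\gamma>(n-1)/2$. This is impossible if $n\leq9$, where $\operatorname{Re}\gamma_\pm=(n-1)/2$. If $n\geq10$, it forces $z/w\to\gamma_+/2$. Now $\gamma_+=6$ for $n=10$ and $\gamma_+>6$ for $n>10$, so \eqref{barrier} leaves only $(p,q)=(2,8)$. In that case $\rho\equiv3$, whence $z=x^{-6+o(1)}$. For $\phi=z$, formula \eqref{eta0} gives $\eta_0=O(x^{-11})$. As $\dim\mfd=11$, the tensor is in $L^2$.
\end{proof}

\subsection{Eigenvalue asymptotics}
Geometric accumulation of eigenvalues is familiar for inverse-square potentials \cite{KiS}; we include the argument. Let $n\leq8$ and $\beta=\frac12\sqrt{(n-1)(9-n)}$. Put $\tau=\log x$ and $f=(V/x)^{1/2}\phi$. By \eqref{cone}, for $\tau\geq0$ the eigenvalue equation becomes
\[
f_{\tau\tau}+\big(\beta^2+O(e^{-\delta\tau})-\lambda e^{2\tau}\big)f=0 .
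\]
The Pr\"ufer angle defined by $\cot\vartheta=f_\tau/(\beta f)$ satisfies $\vartheta_\tau=\beta+O(e^{-\delta\tau}+\lambda e^{2\tau})$. Let $\vartheta^-_\lambda$ be the angle of the regular solution, starting in $(0,\pi)$ at $\tau=-\infty$. Let $\vartheta^+_\lambda$ be the angle of the decaying solution, with $\vartheta^+_\lambda(\infty)=\pi$.

Put $\tau_\lambda=-\frac12\log\lambda$, and fix $T$. As $\lambda\to0$, we have $\vartheta^-_\lambda(T)\to\vartheta^-_0(T)=\beta T+c_-+O(e^{-\delta T})$. After translation by $\tau_\lambda$, the coefficient converges uniformly on $[-T,\infty)$ to $\beta^2-e^{2\tau}$. So $\vartheta^+_\lambda(\tau_\lambda-T)$ converges to the angle of the Bessel function $K_{i\beta}(e^\tau)$ at $-T$, which is $-\beta T+c_++O(e^{-2T})$. Integrating over $[T,\tau_\lambda-T]$ gives
\[
\vartheta^-_\lambda(T)-\vartheta^+_\lambda(T)=\beta\tau_\lambda+c_--c_++O(e^{-\delta T})+o(1)\qquad(\lambda\to0).
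\]
Number the eigenvalues $\lambda_0>\lambda_1>\cdots$. At $\lambda=\lambda_j$ the left side is $j\pi$, because the eigenfunction has $j$ zeros. Since $T$ is arbitrary, $\beta\tau_{\lambda_j}-j\pi$ converges. This is the formula in Main Theorem~\ref{MT3}(b).

\section{Symmetry of eigentensors}\label{sec:sym}

The following result completes the proof of Main Theorem~\ref{MT3}.

\begin{prop}\label{prop:sym}
For all $p,q\geq2$, every mode is $\Gp$-invariant.
\end{prop}

\subsection{The second variation}
Call a smooth tensor on $\mfd_0=\{x>0\}$ \emph{tame} if, for some $\gamma>(n-1)/2$ and all $j$, its $j$th derivative is $O(x^{-j})$ as $x\to0$ and $O(x^{-\gamma-j})$ as $x\to\infty$. Modes are tame. Integration by parts with two tame tensors produces boundary terms $O(x^{p-1})$ at $0$ and $O(x^{n-1-2\gamma})$ at infinity, and both vanish. Let $\Ein'$ be the linearization at $g$ of $\Rc-\frac12Rg$. For tame $h$, define
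\[
Q(h)=\int|\nabla h|^2-2\lp\Rm(h),h\rp,\qquad \mc E(h)=\frac12\int\lp\Ein'(h),h\rp .
\]
Then $\mc E(h)$ is the second-order term of $-\int R\,d\mathrm{vol}$ along any path $g+\epsilon h+\epsilon^2h*h+\cdots$.

Let $h$ be a mode. A \emph{modification} of $h$ is a tensor $\tilde h=h+2Ug+\mc L_Zg$, where $U$ and $\mc L_Zg$ are tame and $Z\to0$ at infinity. All fields $Z$ below are $O(x^{1-\gamma})$, and $\gamma>3/2$. Since $h$ is TT,
\begin{align}
\Ein'(\tilde h)&=-\tfrac\lambda2h-(n-1)(\nabla^2U-\Delta U\,g),\label{Ein}\\
\mc E(\tilde h)&=-\int\tfrac\lambda4|h|^2+n(n-1)|\nabla U|^2 .\notag
\end{align}
We will choose $U$ so that $\tilde h$ satisfies one of the linearized constraint equations, and then show that $\mc E(\tilde h)\geq0$. Note that
\begin{equation}\label{principle}
\mc E(\tilde h)\geq0\quad\Longrightarrow\quad U=0,\quad\mc E(\tilde h)=0,\quad\Ein'(\tilde h)=0 .
\end{equation}
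The case of equality is settled by the next lemma.

\begin{lemma}\label{lem:gauge}
If a mode $h$ equals $\mc L_Zg$ on $\mfd_0$, and $Z\to0$ at infinity, then $h=0$.
\end{lemma}

\begin{proof}
The identity $\nabla^2Z=\Rm*Z+\nabla h*g$ is a linear ODE for $(Z,\nabla Z)$ along radial geodesics. So $Z$ and $\nabla Z$ are bounded near $x=0$. Since $h$ is TT, $\Delta Z=0$. Thus $|Z|^2$ is subharmonic on $\mfd_0$, and also across $\{x=0\}$, which has codimension at least three. It tends to $0$ at infinity, so it vanishes.
\end{proof}

\subsection{Separation of variables}
View $\mfd_0$ as a warped product with fiber $\mc S^q$ and base $\mc B=(0,\infty)\times\mc S^p$. \emph{All formulas written for this fibration also hold with $(q,b,Y,B)$ and $(p,a,X,A)$ exchanged, and we use both versions.}

We use the standard decomposition into tensor, vector and scalar harmonics; see \cite{KI}. The eigenspaces of TT tensors, of divergence-free vector fields and of functions on $\mc S^q$ are pairwise inequivalent irreducible representations of $\mathrm O(q+1)$. Since $\LL$ commutes with $\Gp$, we need only consider modes that have one of the following forms with respect to each of the two spheres:
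\begin{enumerate}
\item[(T)] $h=fb^2\mathsf T$, where $\mathsf T$ is a TT tensor on $\mc S^q$;
\item[(V)] $h=2b^2\alpha\,\mathsf V^\flat+fb^2\mc L_{\mathsf V}\hat g_2$, where $\mathsf V$ is a divergence-free field on $\mc S^q$;
\item[(S)] $h=\Phi\bar h+2\alpha\,d\Phi+fb^2(\hat\nabla^2\Phi)^\circ$, where $\bar h=h_{\mc B}+\eta g_2$.
\end{enumerate}
Here $f,\eta$ are functions, $\alpha$ is a $1$-form, and $h_{\mc B}$ is a symmetric tensor, all on $\mc B$. Products of $1$-forms are symmetrized, $\flat$ refers to $\hat g_2$, and $\circ$ denotes the trace-free part. We set $f=0$ if the tensor it multiplies vanishes. The function $\Phi$ is a spherical harmonic of degree $l$ and mean square one, with eigenvalue $\Lambda=l(l+q-1)$.

In case (T), $Q(h)\leq0$, and formula \eqref{QT} gives $h=0$.

In case (V), let $\tilde h=h-\mc L_{f\mathsf V}g=2b^2\tilde\alpha\,\mathsf V^\flat$, where $\tilde\alpha=\alpha-df$. This is tame: either the fiber collapses at $x=0$, or $f$ is smooth on $\R^{p+1}$. By \eqref{EV}, $\mc E(\tilde h)\geq0$. So equality holds, which means that $d\tilde\alpha=0$ and $\tilde\alpha\otimes\mc L_{\mathsf V}\hat g_2=0$. Since $\mc B$ is simply connected, $\tilde\alpha=d\tilde f$ with $\tilde f=O(x^{-\gamma})$. Then $\tilde h=\mc L_{\tilde f\mathsf V}g$, and Lemma~\ref{lem:gauge} gives $h=0$.

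It remains to treat modes of type (S) on both spheres, with degrees $(l_1,l_2)\neq(0,0)$.

\subsection{One degree is zero}\label{sec:l0}
By the exchange convention, we may take the degrees to be $(0,l)$ with $l\geq1$. Then $\alpha=\psi_0(x)\,dx$. Choose
\[
U=u\Phi,\qquad u=\frac{\lambda b}{2(n-1)}\int_x^\infty\frac{\psi_0}b .
\]
This is tame, since $\psi_0/b$ is smooth on $[0,\infty)$. We have $\nabla^2U(\partial_x,\cdot)=b(u/b)'d\Phi$ on vectors tangent to the spheres. So by \eqref{Ein}, $\Ein'(\tilde h)(\partial_x,\cdot)$ vanishes on such vectors.

The field $-\frac12f\hat\nabla\Phi$ removes the trace-free Hessian term, leaving
\begin{equation}\label{ansatz}
\tilde h=2\Phi\,(\nu\,dx^2+\phi_1g_1+\phi_2g_2)+2\psi\,dx\,d\Phi .
\end{equation}
The field $\zeta(x)\Phi\partial_x$ preserves this form and adds $\hat H\zeta$ to $p\phi_1+(q-1)\phi_2$, where $\hat H=H-Y$. For either fiber, $x\hat H$ is smooth on $[0,\infty)$ and lies between positive constants. So there is a modification with
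\begin{equation}\label{gauge}
\phi_1=(q-1)\varphi,\qquad\phi_2=-p\varphi,\qquad\nu=\mu-p\varphi
\end{equation}
for some functions $\varphi,\mu$. Put $\mathsf c=p(n-1)$, $\kappa=\Lambda/(q-1)$ and $\Xi=\hat H\mu-\mathsf cX\varphi$. In Appendix~\ref{app:second} we show that $\mc E(\tilde h)$ is a positive multiple of $\int_0^\infty\mathsf L\,V\,dx$, where
\begin{equation}\label{Lag}
\begin{aligned}
\mathsf L={}&-S\mu^2-2\mathsf c\mu(X\varphi'-A\varphi)+\mathsf c(q-1)\varphi'^2-2\mathsf c(n-1)A\varphi^2\\
&+\kappa\big[\mathsf c(q-1)B\varphi^2+\Xi^2-(B\psi-\Xi)^2\big].
\end{aligned}
\end{equation}
By our choice of $U$, the form $\mc E$ is stationary at $\tilde h$ under variations of $\psi$. Hence $B\psi=\Xi$.

We now complete the square, in the spirit of the $S$-deformation of \cite{IK}. Let $\kappa_1=q/(q-1)\leq\kappa$ and $\varpi=A/X-\kappa_1\hat H$. From \eqref{Einstein} we get
\begin{gather*}
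\kappa_1\hat H^2-S=\frac{\mathsf cX^2}{q-1},\qquad H-\kappa_1\hat H=-\frac{pX}{q-1},\qquad\hat H'+H\hat H=S-B,\\
(A/X)'+HA/X+A^2/X^2=-2A+2HA/X .
\end{gather*}
Together these give $(q-1)(\varpi'+H\varpi+\varpi^2)=qB-2(n-1)A+\kappa_1\mathsf cX^2$. Therefore
\begin{align*}
\mathsf L={}&\frac{\mathsf c}{q-1}\big[X\mu-(q-1)(\varphi'-\varpi\varphi)\big]^2+(\kappa-\kappa_1)\big[\mathsf c(q-1)B\varphi^2+\Xi^2\big]\\
&+\mathsf c(q-1)V^{-1}(V\varpi\varphi^2)' .
\end{align*}
The last term integrates to zero, because $\varpi=O(1/x)$ at both ends. So $\mc E(\tilde h)\geq0$, and \eqref{principle} applies.

If $l\geq2$, then $\kappa>\kappa_1$, so $\varphi=\Xi=0$ and $\tilde h=0$. If $l=1$, the field $\zeta_0\Phi\partial_x+\zeta_2\hat\nabla\Phi$ preserves the form \eqref{ansatz} and adds $(X\zeta_0,Y\zeta_0-\zeta_2)$ to $(\phi_1,\phi_2)$. We use it to make $\varphi=0$ on $\mfd_0$. Since $\Ein'(\tilde h)=0$, the Euler--Lagrange equations of \eqref{Lag} for $\psi$ and $\mu$ hold pointwise. They say that $B\psi=\hat H\mu$ and $(\kappa_1\hat H^2-S)\mu=0$, so again $\tilde h=0$. In both cases Lemma~\ref{lem:gauge} gives $h=0$.

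\begin{lemma}\label{lem:div}
Every tame tensor $\bar h$ of degrees $(l,0)$ or $(0,l)$, with $l\geq1$, satisfies $Q(\bar h)\geq\|\dv\bar h\|^2$.
\end{lemma}

\begin{proof}
Cutting off in $x$, we may assume $\bar h$ has compact support in $\mfd_0$. We have shown that this isotypic component has no positive eigenvalue. The positive spectrum is discrete, so $Q\geq0$ on the component. Let $Z$ be a compactly supported vector field of the same type, and let $\ell=\frac12\mc L_Zg$. Since $\LL\mc L_Zg=\mc L_{\Delta Z}g$,
\[
Q(\bar h,\ell)=(\dv\bar h,\Delta Z)_{L^2},\qquad Q(\ell)=\tfrac12(\Delta Z+\nabla\dv Z,\Delta Z)_{L^2}\leq\|\Delta Z\|^2 .
\]
The inequality holds because $\nabla\dv Z$ is the exact part of $\Delta Z$ in the Hodge decomposition. Cauchy--Schwarz for $Q$ now gives $|(\dv\bar h,\Delta Z)_{L^2}|\leq Q(\bar h)^{1/2}\|\Delta Z\|$. There are no nonzero $L^2$ harmonic fields, so the fields $\Delta Z$ are dense in their isotypic component.
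\end{proof}

\subsection{Both degrees are positive and one is at least two}
We may assume $l_1\geq1$ and $l_2\geq2$. Write $h$ as in (S). Then $\bar h$ is tame and has degrees $(l_1,0)$. Put $v=h_{\mc B}(\partial_x,\cdot)-\eta\,dx$, so that $|v|^2\leq(1+1/q)|\bar h|^2$. Test the equation $\LL h=\lambda h$ against $\Phi\bar h$. By \eqref{QS} and Lemma~\ref{lem:div},
\begin{align*}
0\geq Q(h,\Phi\bar h)&=Q(\bar h)+\int\frac\Lambda{b^2}|\bar h|^2-4Y\lp v,\dv\bar h\rp\\
&\geq\int\Big[\Lambda-4b'^2\Big(1+\frac1q\Big)\Big]\frac{|\bar h|^2}{b^2}.
\end{align*}
The bracket is positive by \eqref{slopes}, because $\Lambda\geq2(q+1)\geq4(1+1/q)$. So $\bar h=0$. The horizontal part of $\dv h=0$ now gives $\alpha=0$. The vertical part then gives $f=0$, since $(\hat\nabla^2\Phi)^\circ$ has divergence $-\frac{q-1}q(\Lambda-q)\,d\Phi\neq0$.

\subsection{Both degrees are one}
Let $\Phi=\Phi_1\Phi_2$, where $\hat\nabla^2\Phi_i=-\Phi_i\hat g_i$. Tensors of this type have the form
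\[
2\Phi(\nu\,dx^2+\phi_1g_1+\phi_2g_2)+2\xi\,d\Phi_1d\Phi_2+2\,dx\,\theta,\qquad\theta=\psi_1\Phi_2\,d\Phi_1+\psi_2\Phi_1\,d\Phi_2 .
\]
For a tensor that is smooth on $\mfd$, the functions $\nu,\phi_1,\phi_2,\xi$ are smooth and odd in $x$. This is because polar coordinates on $\R^{p+1}$ identify $(x,y)$ with $(-x,-y)$.

By \eqref{Ein}, the choice $U=u\Phi$ gives $\Ein'(\tilde h)(\partial_x,\partial_x)=0$ provided that
\[
u'-\varkappa u=\frac{\lambda\nu}{(n-1)H},\qquad\text{where}\quad\varkappa=\frac{pa^{-2}+qb^{-2}}H .
\]
We integrate this from infinity. The solution is zero if $\lambda=0$ and decays exponentially otherwise. Since $\varkappa-1/x$ is smooth and odd, and the right side is even and $O(x^2)$, the function $u/x$ is smooth and even. So $U$ is smooth on $\mfd$.

Now let the coefficients be those of $h+2Ug$. The field
\[
Z=\zeta_0\Phi\partial_x+\zeta_1\Phi_2\hat\nabla\Phi_1+\zeta_2\Phi_1\hat\nabla\Phi_2
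\]
adds $(X\zeta_0-\zeta_1,\,Y\zeta_0-\zeta_2,\,a^2\zeta_1+b^2\zeta_2)$ to $(\phi_1,\phi_2,\xi)$. All three become zero if
\[
\zeta_0=-\frac{\xi+a^2\phi_1+b^2\phi_2}{aa'+bb'},\qquad\zeta_1=\phi_1+X\zeta_0,\qquad\zeta_2=\phi_2+Y\zeta_0 .
\]
Here $\zeta_0$ is smooth and even, while $\zeta_1-\zeta_0/x$ and $\zeta_2$ are smooth and odd. Since $\Phi_1\partial_x+x^{-1}\hat\nabla\Phi_1$ is a constant field on $\R^{p+1}$, the field $Z$ is smooth on $\mfd$.

We obtain a modification $\tilde h=2\nu\Phi\,dx^2+2\,dx\,\theta$, with new $\nu$ and $\theta$, that does not change the metrics of the level sets of $x$. It changes their second fundamental form $\II=Xg_1+Yg_2$ by $\dot K=-\nu\Phi\,\II-D^s\theta$, where $D^s$ is the symmetrized tangential derivative. Write
\[
\{K,K'\}=\lp K,K'\rp-\tr K\,\tr K' .
\]
This form has Lorentzian signature, and $\{\II,\II\}=-S<0$. By the Gauss equation, $\Ein'(\tilde h)(\partial_x,\partial_x)=0$ says that $\{\II,\dot K\}=0$. Hence $\{\dot K,\dot K\}\geq0$, with equality only where $\dot K=0$.

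By \eqref{E11}, $\mc E(\tilde h)=\int\{\dot K,\dot K\}$. So \eqref{principle} gives $U=0$ and $\dot K=0$. The components of the last equation are $\psi_1=aa'\nu$, $\psi_2=bb'\nu$ and $\psi_1+\psi_2=0$. Thus $\tilde h=0$, and $h=0$ by Lemma~\ref{lem:gauge}.

This proves Proposition~\ref{prop:sym} and Main Theorem~\ref{MT3}.

\section{Nonisometric ancient solutions}\label{sec:distinct}

We now prove Main Theorem~\ref{MT4}. If $(p,q)\neq(2,8)$, then Main Theorem~\ref{MT2} applies, and Main Theorem~\ref{MT3} gives the dimension of $W^u$. If $E^u=0$, then $W^s$ is a neighborhood of $0$, which is the stability statement. The group $\Gp$ acts on solutions and fixes $E^u$ pointwise. Since $\pi^uh(0)$ determines $h$, every solution in $W^u$ is $\Gp$-invariant. It remains to prove the following.

\begin{lemma}
Let $\ve$ be small, and let $h_1,h_2$ be ancient solutions in $W^u$. If $g+h_1(0)$ and $g+h_2(0)$ are isometric, then $h_1=h_2$.
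\end{lemma}

\begin{proof}
The two metrics are not flat and their curvatures decay, so they are not homogeneous. The identity components of their isometry groups thus have the same orbits as $\Gp$. An isometry between them therefore preserves the singular orbit, with its round metric and trivial normal connection. After composition with an element of $\Gp$, it is a radial map $x\mapsto f(x)$.

Undoing DeTurck's trick gives radial diffeomorphisms $f_j(\cdot,t)$, with $f_1(\cdot,0)=\mathrm{id}$ and $f_2(\cdot,0)=f$, such that the metrics $f_j^*(g+h_j)$ solve Ricci flow. Two complete Ricci flows of bounded curvature that agree at one time agree at all earlier times \cite{Ko}. So these are a single flow $\check g$, with warping functions $\check a,\check b$. Both $f_j$ solve the harmonic map heat flow
\[
\partial_tf=\Delta_{\check g}f-p\,\frac{(aa')(f)}{\check a^2}-q\,\frac{(bb')(f)}{\check b^2}.
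\]
Thus $\xi=f_1-f_2$ solves $\partial_t\xi=\Delta_{\check g}\xi-c\,\xi$, where $c$ is the mean of
\[
p\,(aa')'(y)/\check a^2+q\,(bb')'(y)/\check b^2
\]
over $y$ between $f_1$ and $f_2$. For such $y$, monotonicity of $a$ and $b$ shows that $a(y)/\check a$ and $b(y)/\check b$ are $1+O(\ve)$. Also,
\[
p(aa')'/a^2+q(bb')'/b^2=pX^2+qY^2\geq C^{-1}y^{-2},
\]
and each term on the left is $O(y^{-2})$. So $c\geq0$ if $\ve$ is small.

We have $\check a=a(f_j)\big(1+O(|h_j|\circ f_j)\big)$ and $X\geq1/(Cx)$. Hence $|\log(f_1/f_2)|\leq C\sum_j|h_j|\circ f_j$. Invariant tensors satisfy $|h|\leq Cx^{-n/2}\|h\|_1$ for $x\geq1$. It follows that $\xi\to0$ as $x\to0$ and as $x\to\infty$, and that $\sup|\xi(\cdot,t)|\leq C\sum_j\|h_j(t)\|_k$. By the maximum principle, $\sup|\xi|$ is nonincreasing in $t$. It tends to $0$ as $t\to-\infty$, so $f_1=f_2$ and $h_1=h_2$.
\end{proof}

\appendix

\section{Tensors on warped products}\label{app:warp}

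Use orthonormal frames, with indices $i,j$ on $\mc B$, indices $\mu,\nu,\rho$ on the fiber, and $e_0=\partial_x$. Let $D$ be the fiber connection. Split $h=h_{\mc B}+\eta g_2+\mathsf m+\tau$, where $\mathsf m$ is mixed and $\tau$ is vertical and trace-free. Horizontal derivatives and $\Rm$ preserve this splitting. With $v_i=h_{i0}-\eta\delta_{i0}$, the vertical derivatives are
\begin{align*}
\nabla_\mu h_{ij}&=D_\mu h_{ij}-Y(\delta_{i0}\mathsf m_{j\mu}+\delta_{j0}\mathsf m_{i\mu}),\\
\nabla_\mu h_{i\nu}&=D_\mu\mathsf m_{i\nu}+Yv_i\delta_{\mu\nu}-Y\delta_{i0}\tau_{\mu\nu},\\
\nabla_\mu h_{\nu\rho}&=D_\mu h_{\nu\rho}+Y(\delta_{\mu\nu}\mathsf m_{0\rho}+\delta_{\mu\rho}\mathsf m_{0\nu}).
\end{align*}
Vertical planes have sectional curvature $b^{-2}-Y^2$. So for $h=\tau$,
\begin{equation}\label{QT}
Q(\tau)=\int|\nabla_{\mc B}\tau|^2+|D\tau|^2+2b^{-2}|\tau|^2 .
\end{equation}

Put $h_0=h_{\mc B}+\eta g_2$. After integration by parts on the fiber, the formulas give $Q(h-h_0,h_0)=4\int Yv_iD_\mu\mathsf m_{i\mu}$. They also give $(\dv h)_i=(\dv h_0)_i+D_\mu\mathsf m_{i\mu}$. Now let $h$ be divergence-free and of type (S), so that $h_0=\Phi\bar h$. Then $D_\mu\mathsf m_{i\mu}=-\Phi(\dv\bar h)_i$. With $v$ now formed from $\bar h$, we obtain
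\begin{equation}\label{QS}
Q(h,\Phi\bar h)=Q(\bar h)+\int\Lambda b^{-2}|\bar h|^2-4Y\lp v,\dv\bar h\rp .
\end{equation}

For type (V), consider the metrics $g_{\mc B}+b^2\hat g_2(dy+\epsilon\alpha\mathsf V,dy+\epsilon\alpha\mathsf V)$. They are Riemannian submersions over $\mc B$. Their volume form and fiber metrics do not depend on $\epsilon$. Neither does the mean curvature of the fibers, since $\dv\mathsf V=0$. In O'Neill's formula for the scalar curvature \cite[9.37]{Be}, only the integrability tensor and the trace-free second fundamental form therefore vary. This gives
\begin{equation}\label{EV}
\mc E(2b^2\alpha\,\mathsf V^\flat)=\frac14\int b^2|\mathsf V|^2_{\hat g_2}\sum_{i,j}(d\alpha)_{ij}^2+|\alpha|^2|\mc L_{\mathsf V}\hat g_2|^2_{\hat g_2}.
\end{equation}

\section{Details of the second variation}\label{app:second}

Consider a metric with lapse $N$, shift $\theta$, and induced metrics $\mathsf g_x$ on the level sets of $x$. Their second fundamental form is $K=K_0-N^{-1}D^s\theta$, where $K_0=\partial_x\mathsf g/(2N)$. Up to a divergence, the Gauss equation gives the Arnowitt--Deser--Misner formula
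\begin{equation}\label{ADM}
-R\,d\mathrm{vol}=N\big(\{K,K\}-R_{\mathsf g}\big)\,d\mathrm{vol}_{\mathsf g}\,dx .
\end{equation}
The second-order part of the discarded flux is $O(|h||\nabla h|+|h|^2/x)$, so it does not contribute for tame $h$.

If $\mathsf g$ is unperturbed and $N=e^{\nu\Phi}$, the integrand is $e^{-\nu\Phi}\{\II-D^s\theta,\II-D^s\theta\}-e^{\nu\Phi}S$. Since $\{\II,\II\}=-S$, its quadratic part gives
\begin{equation}\label{E11}
\mc E(2\nu\Phi\,dx^2+2\,dx\,\theta)=\int\{\nu\Phi\,\II+D^s\theta,\ \nu\Phi\,\II+D^s\theta\}.
\end{equation}

To derive \eqref{Lag}, take $N=e^{\nu\Phi}$, $\mathsf g=e^{2\phi_1\Phi}g_1+e^{2\phi_2\Phi}g_2$ and $\theta=\psi\,d\Phi$, subject to \eqref{gauge}. The volume form of $\mathsf g$ is multiplied by $e^{-p\varphi\Phi}$. The warped product and conformal change formulas give
\[
R_{\mathsf g}=pAe^{-2\phi_1\Phi}+e^{-2\phi_2\Phi}\big(qB-\mathsf c(q-1)\varphi^2|d\Phi|^2\big),
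\]
where the terms in $\Delta\Phi$ cancel because $p\phi_1+(q-1)\phi_2=0$. Relative to the background volume, the terms of \eqref{ADM} without shift are thus
\begin{multline*}
e^{-\mu\Phi}\big[-S+2\mathsf cX\varphi'\Phi+\mathsf c(q-1)\varphi'^2\Phi^2\big]\\
-e^{\mu\Phi}\big[pAe^{-2(n-1)\varphi\Phi}+qB-\mathsf c(q-1)\varphi^2|d\Phi|^2\big].
\end{multline*}
The means of $\Phi^2$ and $|d\Phi|^2$ are $1$ and $\kappa B$. So the mean of the quadratic part is the first line of \eqref{Lag} plus $\kappa\mathsf c(q-1)B\varphi^2$.

By Bochner's formula, $\{D^s\theta,D^s\theta\}$ has mean $-\kappa B^2\psi^2$. After integration by parts, the cross term is $2\lp\theta,\dv_{\mathsf g}K_0-d\tr K_0\rp$. To first order,
\[
\dv_{\mathsf g}K_0-d\tr K_0=\big[\hat H\nu-(p\phi_1+(q-1)\phi_2)'-p(X-Y)\phi_1\big]d\Phi=\Xi\,d\Phi .
\]
The shift therefore contributes $2\kappa B\psi\Xi-\kappa B^2\psi^2=\kappa[\Xi^2-(B\psi-\Xi)^2]$. This proves \eqref{Lag}.

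\begin{thebibliography}{99}
\bibitem{AK} S.~B. Angenent and D.~Knopf, \emph{Infinite-dimensional dynamical instabilities of noncompact stationary Ricci flow solutions}, arXiv:2503.12210.
\bibitem{Be} A.~L. Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{B99} C.~B\"ohm, \emph{Non-compact cohomogeneity one Einstein manifolds}, Bull. Soc. Math. France \textbf{127} (1999), 135--177.
\bibitem{CHL} K.~Choi, J.~Huang and T.~Lee, \emph{Ancient mean curvature flows with finite total curvature}, arXiv:2405.01062.
\bibitem{CM} K.~Choi and C.~Mantoulidis, \emph{Ancient gradient flows of elliptic functionals and Morse index}, arXiv:1902.07697.
\bibitem{DW} A.~Dancer and M.~Y. Wang, \emph{Integrable cases of the Einstein equations}, Comm. Math. Phys. \textbf{208} (1999), 225--243.
\bibitem{DK} A.~Deruelle and K.~Kr\"oncke, \emph{Stability of ALE Ricci-flat manifolds under Ricci flow}, arXiv:1707.09919.
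\bibitem{DO} A.~Deruelle and T.~Ozuch, \emph{Dynamical (in)stability of Ricci-flat ALE metrics along Ricci flow}, arXiv:2104.10630.
\bibitem{DOS} A.~Deruelle, T.~Ozuch and F.~Schulze, \emph{Non self-similar solutions to the Ricci flow coming out of metric cones}, arXiv:2611.16976.
\bibitem{GHP} G.~W. Gibbons, S.~A. Hartnoll and C.~N. Pope, \emph{Bohm and Einstein--Sasaki metrics, black holes and cosmological event horizons}, arXiv:hep-th/0208031.
\bibitem{HHS} S.~Hall, R.~Haslhofer and M.~Siepmann, \emph{The stability inequality for Ricci-flat cones}, arXiv:1111.4981.
\bibitem{Han} Y.~Han, \emph{Ancient mean curvature flows from minimal hypersurfaces}, arXiv:2311.15278.
\bibitem{IK} A.~Ishibashi and H.~Kodama, \emph{Stability of higher-dimensional Schwarzschild black holes}, Prog. Theor. Phys. \textbf{110} (2003), 901--919.
\bibitem{KiS} W.~Kirsch and B.~Simon, \emph{Corrections to the classical behavior of the number of bound states of Schr\"odinger operators}, Ann. Physics \textbf{183} (1988), 122--130.
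\bibitem{KI} H.~Kodama and A.~Ishibashi, \emph{A master equation for gravitational perturbations of maximally symmetric black holes in higher dimensions}, Prog. Theor. Phys. \textbf{110} (2003), 701--722.
\bibitem{KS} B.~Kol and E.~Sorkin, \emph{LG (Landau--Ginzburg) in GL (Gregory--Laflamme)}, Class. Quantum Grav. \textbf{23} (2006), 4563--4592.
\bibitem{Ko} B.~Kotschwar, \emph{Backwards uniqueness for the Ricci flow}, Int. Math. Res. Not. (2010), 4064--4097.
\bibitem{Kr} K.~Kr\"oncke, \emph{Stable and unstable Einstein warped products}, arXiv:1507.01782.
\bibitem{KP} K.~Kr\"oncke and O.~L. Petersen, \emph{Convergence of the Ricci flow to Ricci-flat ALE manifolds and positive scalar curvature rigidity}, arXiv:2009.11854.
\bibitem{LM} R.~B. Lockhart and R.~C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{12} (1985), 409--447.
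\bibitem{NW} J.~Nienhaus and M.~Wink, \emph{Einstein metrics on the ten-sphere}, arXiv:2303.04832.
\bibitem{Oz} T.~Ozuch, \emph{Stability of gravitational instantons with a bounded Killing vector field}, arXiv:2608.31008.
\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.
\bibitem{SW} M.~Stolarski and A.~Waldron, \emph{Integrable deformations and stability of the Ricci flow}, arXiv:2604.15198.
\bibitem{Ve} G.~Verger, \emph{Instability of B\"ohm's Einstein metrics}, arXiv:2608.25865.
\bibitem{We} J.~Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Math. 1258, Springer, 1987.
\end{thebibliography}

\end{document}
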